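\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pZ}{\mathcal{Z}}
\newcommand{\carr}{\mathtt{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Span}{Span}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Consistency conditions for dimer models: a short proof]
{A short proof of the equivalence of the consistency conditions for dimer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

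\begin{document}

\begin{abstract}
Bocklandt showed that six notions of consistency agree for a dimer model on a torus:
cancellation, algebraic consistency, being an order, being a noncommutative crepant
resolution, the zigzag condition and the existence of a consistent R-charge.
We give a short proof of this theorem that assumes no earlier result on dimer models.
Its main tool is a family of perfect matchings of the universal cover, one for each vertex.
\end{abstract}
\maketitle

\section{Introduction}

A dimer model on a torus is a quiver that cuts the torus into oriented polygons. In good
cases its Jacobi algebra is a noncommutative crepant resolution (NCCR), in the sense of
Van den Bergh \cite{VdB}, of a toric Gorenstein threefold. The good cases have been
described through cancellation \cite{MR,Davison}, zigzag paths \cite{KS,Gulotta,IU},
R-charges \cite{Kennaway} and toric algebras \cite{Broomhead}. Bocklandt
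\cite[Theorem 10.1]{Bocklandt} proved that four conditions of these kinds are equivalent
to each other, to being an order and to being an NCCR.

The existing proof needs a different method for each step. Cancellation is compared with
the zigzag condition by studying pairs of paths that enclose a minimal area; other
treatments of this step are due to Ishii and Ueda \cite{IU} and to Berggren and Serhiyenko
\cite{BS}. R-charges are handled with isoradial embeddings. Algebraic consistency is
obtained by dividing the plane into sectors bounded by special paths, which extends a
construction of Broomhead \cite{Broomhead}. The NCCR property then uses Davison's
Calabi-Yau theorem \cite{Davison}, a theorem of Stafford and Van den Bergh \cite{SVdB} and
a bound on the ramification locus.

In this paper we derive the whole theorem from one local quantity, the index of a perfect
matching at a vertex. If the zigzag condition fails, Euler's formula produces a vertex of
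positive index, and this rules out cancellation and R-charges at the same time. If it
holds, the zig and zag rays of an arrow bound a wedge, and the arrows whose wedge contains
a given vertex $v$ form a perfect matching $\mu_v$ of index zero away from $v$. A short
induction shows that $\mu_v$ describes all paths starting at $v$, which gives cancellation
and the projective resolutions of the vertex simples. Moving $v$ to infinity gives the
R-charge, algebraic consistency and the description as an endomorphism ring. Apart from
elementary plane topology and homological algebra, we use only the three facts from
commutative algebra listed in Section \ref{secnccr}.

Several ingredients are known. The wedges and their matchings were introduced for graphs in
a disc by Muller and Speyer \cite{MS}. \c{C}anak\c{c}\i, King and Pressland \cite{CKP}
identified them with the projective modules, using that cancellation was already available
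in the disc. We go in the opposite direction and use them to prove cancellation. The
Gauss-Bonnet argument for R-charges appears in work of Boutillier, Cimasoni and
de Tili\`ere \cite{BCT}, and two of our lemmas adapt arguments of Davison. The remarks
after the proofs give the details. We treat only the torus, and not the other surfaces that
are also discussed in \cite{Bocklandt}.

After a preliminary section we introduce the conditions one at a time and relate each to
the zigzag condition. The last section assembles the theorem.

\section{Preliminaries}

\subsection{Dimer models}
A quiver $Q$ has vertices $Q_0$, arrows $Q_1$, and head and tail maps $h,t$. The product
$pq$ of two paths means $q$ followed by $p$, and $e_i$ is the trivial path at $i$.

A \emph{dimer model on a torus} is a quiver $Q$ forming the $1$-skeleton of a finite cell
decomposition of an oriented torus, in which each face is bounded by a cyclic path of
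length at least $3$. Every arrow $a$ occurs once in a \emph{positive} (anticlockwise) face
on its left and once in a \emph{negative} (clockwise) face on its right. Deleting $a$ from
these two cycles leaves the \emph{return paths} $r_a^+$ and $r_a^-$ from $h(a)$ to $t(a)$.
The \emph{Jacobi algebra} is
\[
A=\C Q/\langle r_a^+-r_a^-\mid a\in Q_1\rangle .
\]
A \emph{flip at $a$} replaces a subpath $r_a^\pm$ by $r_a^\mp$. Two paths are
\emph{equivalent}, written $p\sim q$, if they are related by flips. The equivalence classes
form a basis of $A$. A trivial path is equivalent only to itself. Reversing all arrows
gives the \emph{opposite} dimer model, whose Jacobi algebra is $A^{\mathrm{op}}$.

Let $\tilde Q$ be the lift of $Q$ to the universal cover $\R^2$, on which the deck group
acts by translations. The return paths make $\tilde Q$ strongly connected. Flips lift, so
if $v$ lies over $j$, the classes of paths in $\tilde Q$ starting at $v$ form a basis of
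$Ae_j$.

Neighbouring face cycles based at a vertex differ by a flip, so all of them are equivalent.
We write $\ell$ for any one of them, and also for the element of $A$ obtained by summing
over the vertices. It is central because $a\ell\sim ar_a^+a\sim\ell a$. A path is
\emph{minimal} if it is not equivalent to a path of the form $\ell q$.

\begin{lemma}\label{homotopy}
If two paths $p,q$ in $\tilde Q$ have the same head and the same tail, then
$\ell^ip\sim\ell^jq$ for some $i,j\ge0$.
\end{lemma}
\begin{proof}
The conclusion defines an equivalence relation compatible with composition. In the quotient
category every face cycle is trivial, so every arrow is invertible. This category is
therefore a quotient of the edge-path groupoid of the plane, which has one morphism between
any two vertices.
\end{proof}

\subsection{Weights and indices}
A \emph{weight} is a function $\mu:\tilde Q_1\to\R_{\ge0}$ with sum $1$ over every face. It
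need not be periodic. We extend it additively to paths. Since $\mu(r_a^\pm)=1-\mu(a)$,
equivalent paths have the same weight. Incoming and outgoing arrows alternate around a
vertex $u$. If there are $n_u$ of each, the \emph{index} of $\mu$ at $u$ is
\[
\ind_\mu(u)=1-n_u+\sum_{h(b)=u}\mu(b)+\sum_{t(a)=u}\mu(a).
\]
A \emph{perfect matching} is a weight with values in $\{0,1\}$. We then call arrows of
weight $1$ \emph{matched}, and arrows or paths of weight $0$ \emph{free}. An arrow is
matched exactly when its return paths are free.

We arrange the arrows at $u$ into an oriented circle $C_u$. Its $0$-cells are the incoming
arrows and its $1$-cells are the outgoing arrows, the $1$-cell $a$ running from the last
arrow of $r_a^-$ to the last arrow of $r_a^+$. Given a perfect matching $\mu$, the free
$0$-cells and the matched $1$-cells form a subcomplex $L_u\subseteq C_u$.

\begin{lemma}\label{link}
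If $L_u$ is neither empty nor all of $C_u$, then $\ind_\mu(u)\le0$. If $\ind_\mu(u)=0$,
then $L_u$ is a segment, possibly a single point.
\end{lemma}
\begin{proof}
Counting cells shows that $L_u$ has Euler characteristic $1-\ind_\mu(u)$. The circle has
Euler characteristic $0$, and a proper subcomplex is a disjoint union of segments.
\end{proof}

\section{Cancellation}

\begin{definition}
The algebra $A$ is \emph{cancellation} if each of $pa\sim qa$ and $ap\sim aq$ implies
$p\sim q$, for all paths $p,q$ and arrows $a$ for which the products are defined.
\end{definition}

It makes no difference whether this is required in $Q$ or in $\tilde Q$. We need only one
consequence of it.

\begin{lemma}\label{nu}
If $A$ is cancellation, then for every vertex $v$ of $\tilde Q$ there is a perfect matching
$\nu$ such that the arrows entering $v$ are matched, the arrows leaving $v$ are free, and
$\ind_\nu(u)\le0$ for all $u\ne v$.
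\end{lemma}
\begin{proof}
Let $p$ be a path of length $n$ from $v$ to $u$. Composing return paths gives a path
$\bar p$ with $\bar pp\sim\ell^n$. If $p\sim\ell^kq$ with $k>n$, then
$p\sim\ell^{k-n}q\bar pp$, and cancelling $p$ makes a trivial path equivalent to a
nontrivial one. So $k$ is bounded and there is a minimal path $p_u$ from $v$ to $u$. By
Lemma \ref{homotopy} and cancellation, every path from $v$ to $u$ is equivalent to
$\ell^kp_u$ for a unique $k\ge0$. In particular $p_v$ is trivial.

Define an additive function $\nu$ on paths by
\[
q\,p_{t(q)}\sim\ell^{\nu(q)}p_{h(q)} .
\]
A closed path $q$ satisfies $q\sim\ell^{\nu(q)}$. Hence $\nu$ is a perfect matching and no
nontrivial closed path is free. The free paths from $v$ to $u$ are those equivalent to
$p_u$. Thus no arrow entering $v$ is free, and every arrow leaving $v$ is free because its
return paths are not. For $u\neq v$ the last arrow of $p_u$ lies in $L_u$, so by Lemma
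\ref{link} it remains to exclude $L_u=C_u$.

Suppose that $L_u=C_u$. Fix an arrow $a_0$ leaving $u$ and let $c$ be its positive face. For
a free path $q$ from $v$ to $u$, let $w(q)$ be the winding number of $q-p_u$ around a point
inside $c$. A free path can only be flipped at a matched arrow, and $a_0$ is the only
matched arrow of $c$. So a flip changes $w$ if and only if it is a flip at $a_0$.

If $bq$ and $bq'$ are free paths from $v$ to $u$ with the same last arrow $b$, then
$q\sim q'$. No path equivalent to $q$ visits $u$, since that would give a nontrivial free
closed path. No flip at $a_0$ is therefore involved, and $w(bq)=w(bq')$. Thus $w$ is a
function on the $0$-cells of $C_u$. Comparing the free paths $r_a^-p_{h(a)}$ and
$r_a^+p_{h(a)}$, we see that it changes along the $1$-cell $a$ exactly when $a=a_0$. This is
impossible on a circle.
\end{proof}

\begin{remark}
Minimal paths and the winding argument come from Davison \cite[Section 2 and Theorem
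4.1]{Davison}. For the passage from a projective module to a matching, compare \cite{CKP}.
\end{remark}

\section{Zigzag paths}

For an arrow $a$ of $\tilde Q$, let $a^+$ and $a^-$ be the arrows that follow $a$ in its
positive and its negative face. The \emph{zig ray} $\pZ_a^+$ is the sequence
$a,\,a^+,\,(a^+)^-,\dots$ with alternating signs, and the \emph{zag ray} $\pZ_a^-$ is the
sequence $a,\,a^-,\,(a^-)^+,\dots$. We number both from $\pZ_a^\pm[0]=a$.

\begin{definition}
The dimer model satisfies \emph{condition Z} if $\pZ_a^+[i]\ne\pZ_a^-[j]$ for every arrow
$a$ of $\tilde Q$ and all $i,j>0$.
\end{definition}

We draw the rays in the medial graph $G$. Its \emph{nodes} are the midpoints of the arrows
of $\tilde Q$, and it has an edge $g_a^\pm$ from $a$ to $a^\pm$ that cuts off the
corresponding corner of the face. The complement of $G$ consists of open discs, called
\emph{regions}, one for each vertex and one for each face of $\tilde Q$. Four \emph{sectors}
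meet at the node $a$. They belong to $h(a)$, to $t(a)$ and to the two faces of $a$.
\begin{center}
\begin{tikzpicture}[scale=.85]
\fill[black!10] (0,0)--(1.4,1.1)--(2.9,1.1)--(2.9,-1.1)--(1.4,-1.1)--cycle;
\draw[->,very thick] (-1.6,0) node[left]{$t(a)$} -- (1.6,0) node[right]{$h(a)$};
\draw[->] (-1.4,-1.1)--(1.4,1.1) node[above]{$\pZ_a^+$};
\draw[->] (-1.4,1.1)--(1.4,-1.1) node[below]{$\pZ_a^-$};
\node at (0,.8){$+$};
\node at (0,-.8){$-$};
\end{tikzpicture}
\end{center}
A \emph{zigzag path} is a doubly infinite directed walk in $G$ that goes straight across
every node. It is determined by any of its edges, so it is periodic if it repeats an edge.
The rays are forward halves of zigzag paths, and as walks they satisfy
\begin{equation}\label{recursion}
\pZ_a^\pm=g_a^\pm+\pZ^\mp_{a^\pm}.
\end{equation}

\subsection{When condition Z fails}

\begin{lemma}\label{gauss}
If condition Z fails, there are a finite set $X$ of vertices of $\tilde Q$ and an arrow $b$
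for which one of the following holds.
\begin{enumerate}
\item[(a)] $h(b)\notin X$, and $\sum_{u\in X}\ind_\mu(u)\ge\mu(b)$ for every weight $\mu$.
\item[(b)] $t(b)\notin X$, and $\sum_{u\in X}\ind_\mu(u)\ge1-\mu(b)$ for every weight $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
At each node $a$, give the two vertex sectors the angle $\mu(a)$ and the two face sectors
the angle $\frac12-\mu(a)$, which may be negative. Define the curvature of a region as
$1+\sum(\text{angle}-\frac12)$, summed over its sectors. This is $\ind_\mu(u)$ for the
region of a vertex $u$ and $0$ for the region of a face.

Let $\gamma$ be a simple closed curve in $G$ with $m$ edges, and let $X$ be the set of
vertices inside it. Suppose that $V$ nodes, $E$ edges and $F$ regions lie strictly inside
$\gamma$. Then $V-E+F=1$, and these regions have $2E+m$ sectors in total. Adding their
curvatures gives
\begin{equation}\label{gb}
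\sum_{u\in X}\ind_\mu(u)=1+\sum_{a\in\gamma}\bigl(\alpha_a-\tfrac12\bigr),
\end{equation}
where $\alpha_a$ is the total angle inside $\gamma$ at the node $a$. We have
$\alpha_a=\frac12$ wherever $\gamma$ goes straight.

Suppose first that some zigzag path visits a node twice. Let $\gamma$ be a shortest stretch
between two such visits, starting and ending at $b$. At $b$ it either goes straight or
turns around a face sector, so \eqref{gb} equals $1$, $1+\mu(b)$ or $1-\mu(b)$. In the last
case that face sector is the only sector at $b$ inside $\gamma$, so (b) holds. In the other
two cases (a) holds once we replace $b$ by any arrow with head outside $X$.

Otherwise, take an arrow $a$ that violates Z and let $b$ be the first node after $a$ on
$\pZ_a^+$ that lies on $\pZ_a^-$. The two stretches from $a$ to $b$ form a simple closed
curve $\gamma$, and \eqref{gb} equals $\alpha_a+\alpha_b$. At $a$ the curve separates the
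head sector from the other three, so $\alpha_a$ is $\mu(a)$ or $1-\mu(a)$ and is
nonnegative. At $b$ it separates the tail sector from the other three. If the tail sector is
inside, then $\alpha_b=\mu(b)$ and (a) holds. If it is outside, then $\alpha_b=1-\mu(b)$ and
(b) holds.
\end{proof}

\begin{theorem}\label{cancZ}
If $A$ is cancellation, then condition Z holds.
\end{theorem}
\begin{proof}
If not, take $X$ and $b$ from Lemma \ref{gauss}. Apply Lemma \ref{nu} with $v=h(b)$ in case
(a) and $v=t(b)$ in case (b). In both cases $0\ge\sum_{u\in X}\ind_\nu(u)\ge1$.
\end{proof}

\subsection{When condition Z holds}

\begin{lemma}\label{lines}
Under condition Z, every zigzag path is a properly embedded line, moved forward along itself
by a nonzero deck translation. Call the direction of this translation its \emph{direction}.
The two zigzag paths through a node have different directions.
\end{lemma}
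\begin{proof}
A zigzag path $z$ cannot use both edges leaving a node, for then one ray at that node would
contain the other. So if $z$ visits a node twice, it runs periodically around a simple
closed curve. Take another zigzag path crossing this curve. One of its halves enters the
inside. It must meet the curve again, since otherwise it would repeat an edge, be periodic,
and return after all. So it runs from a node $a$ of $z$ to a node $b$ of $z$, and both rays
at $a$ reach $b$, contrary to Z.

Thus $z$ visits no node twice. Its image on the torus is periodic, which provides the
translation. If both zigzag paths through $a$ had the same direction, a common multiple of
their translations would move $a$ to a node on both rays.
\end{proof}

Assume Z. The two rays of an arrow $a$ together form a properly embedded line, which cuts
the plane in two. The \emph{wedge} $W_a$ is the part containing the head sector at $a$
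(shaded in the picture). The other three sectors lie in the other part. Let $\chi_a$ be the
indicator function of $W_a$ on the set of regions. For a vertex $v$ of $\tilde Q$ put
\[
\mu_v(a)=\chi_a(v).
\]

\begin{lemma}\label{wedge}
The function $\mu_v$ is a perfect matching, all arrows entering $v$ are matched, and
$\ind_{\mu_v}(u)=0$ for all $u\ne v$.
\end{lemma}
\begin{proof}
View functions on the regions as locally finite $2$-chains. A chain with zero boundary is
constant, and $\partial\chi_a=\pZ_a^--\pZ_a^+$. Write $\one_c$ and $\one_u$ for the
indicator functions of the regions of a face $c$ and a vertex $u$.

If $c$ has sign $\pm$, then $a\mapsto a^\pm$ permutes its arrows, and \eqref{recursion} gives
\[
\partial\sum_{a\in c}\chi_a=\mp\sum_{a\in c}g_a^\pm=-\partial\one_c .
\]
All these $\chi_a$ vanish on the region of $c$, so $\sum_{a\in c}\chi_a=1-\one_c$.
Evaluating at $v$ shows that $\mu_v$ is a perfect matching.

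Both $b\mapsto b^+$ and $b\mapsto b^-$ are bijections from the arrows entering $u$ to the
arrows leaving $u$. For $f=\sum_{h(b)=u}\chi_b+\sum_{t(a)=u}\chi_a$, formula
\eqref{recursion} therefore gives
\[
\partial f=\sum_{h(b)=u}(g_b^--g_b^+)=\partial\one_u .
\]
The wedge of an arrow contains its head and not its tail. So $f(u)=n_u$, and hence
$f=n_u-1+\one_u$. Evaluating at $v\neq u$ gives $\ind_{\mu_v}(u)=0$.
\end{proof}

\begin{remark}
Lemma \ref{wedge} is the version in the plane of a result of Muller and Speyer in the disc
\cite[Section 5]{MS}. Formula \eqref{gb} is the combinatorial Gauss-Bonnet formula. In
\cite{BCT} it is applied to flat angle assignments to exclude the same configurations of
zigzag paths. Allowing arbitrary weights lets it cover cancellation as well.
\end{remark}

\section{Consistent R-charges}\label{secR}

\begin{definition}
A \emph{consistent R-charge} is a function $\carr:Q_1\to\R_{>0}$ such that
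\[
\sum_{a\in c}\carr_a=2\qquad\text{and}\qquad
\sum_{h(a)=i}(1-\carr_a)+\sum_{t(a)=i}(1-\carr_a)=2
\]
for every face $c$ and every vertex $i$.
\end{definition}

In other words, $\carr/2$ is a positive periodic weight whose index vanishes everywhere.

Assume Z. Let $I_a$ be the open arc of directions running anticlockwise from the direction
of $\pZ_a^-$ to that of $\pZ_a^+$. By Lemma \ref{lines} its endpoints are distinct. It
depends only on the image of $a$ in $Q$.

A \emph{far neighbourhood} of a direction $\theta$ is a set of the form
$\{x\in\R^2:|x|>N,\ |\arg x-\theta|<\epsilon\}$. It contains lifts of every vertex of $Q$.
Each ray stays within bounded distance of a straight half-line. So $W_a$ contains a far
neighbourhood of $\theta$ if $\theta\in I_a$, and is disjoint from one if $\theta$ is
outside the closure of $I_a$.

Call $\theta$ \emph{generic} if it is not one of the finitely many directions of zigzag
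paths. For such $\theta$ put $\cP_\theta(a)=1$ if $\theta\in I_a$ and $\cP_\theta(a)=0$
otherwise. We have just seen the following.
\begin{itemize}
\item[$(*)$] On any finite set of arrows, $\cP_\theta$ agrees with $\mu_x$ for all vertices
$x$ in some far neighbourhood of $\theta$.
\end{itemize}
By Lemma \ref{wedge}, $\cP_\theta$ is therefore a periodic perfect matching whose index
vanishes everywhere.

\begin{theorem}\label{rcharge}
A dimer model on a torus has a consistent R-charge if and only if it satisfies condition Z.
\end{theorem}
\begin{proof}
If Z holds, put $\carr_a=|I_a|/\pi>0$. Then $\carr/2$ is the average of the $\cP_\theta$
over the circle, so it is a periodic weight of index zero. Conversely, if $\carr$ is
consistent, then $\mu=\carr/2$ has index zero and satisfies $0<\mu(b)<1$ for all $b$. This
excludes both cases of Lemma \ref{gauss}.
\end{proof}

We note two consequences of Z. First, the opposite dimer model also satisfies Z, because it
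has the same R-charges. Second, the sum of the finitely many distinct $\cP_\theta$ is a
grading of $A$, denoted $\deg$, in which every arrow has a positive integer degree.

\begin{remark}
This is the R-charge constructed in \cite{Bocklandt}. The $\cP_\theta$ are the matchings
attached to the directions of the zigzag paths in \cite{Gulotta}, \cite[Chapter
4]{Broomhead} and \cite{Bocklandt}. Here their properties are inherited from the $\mu_x$.
\end{remark}

\section{Minimal paths}

\begin{lemma}\label{factor}
Assume Z and consider the matching $\mu_v$. If $p$ is a free path from $v$ to $u$ and $q$
is any free path ending at $u$, then $p\sim qp'$ for some free path $p'$.
\end{lemma}
\begin{proof}
We use induction on $\deg p$ and may assume that $q$ is nontrivial. No free arrow enters
$v$, so $u\ne v$, and $L_u$ is a segment by Lemmas \ref{wedge} and \ref{link}. Let $S$ be
the set of last arrows of paths equivalent to $p$. It is a nonempty set of $0$-cells of
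$L_u$.

Let $b\in S$, say $p\sim bp_1$. The induction hypothesis for $p_1$ shows that the lemma
holds for $p$ and every free path with last arrow $b$. If $a$ is a $1$-cell of $L_u$ with
endpoint $b$, one of the return paths $r_a^\pm$ is such a path. Then
$p\sim r_a^\pm p'\sim r_a^\mp p'$, so the other endpoint of $a$ also lies in $S$. As $L_u$ is
connected, $S$ contains all its $0$-cells, including the last arrow of $q$.
\end{proof}

\begin{theorem}\label{normal}
Assume Z. For all vertices $v,u$ of $\tilde Q$ there is a path $p_{uv}$ from $v$ to $u$ with
$\mu_v(p_{uv})=0$, and every path $p$ from $v$ to $u$ satisfies
\[
p\sim\ell^{\mu_v(p)}p_{uv}.
\]
In particular $A$ is cancellation, and a path $p$ is minimal if and only if
$\mu_{t(p)}(p)=0$.
\end{theorem}
\begin{proof}
Let $p$ be a free path starting at $v$ and let $a$ be an arrow leaving $h(p)$. If $a$ is
free, so is $ap$. If $a$ is matched, Lemma \ref{factor} gives $p\sim r_a^+p'$ with $p'$
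free, so $ap\sim\ell p'$. By induction on the length, every path starting at $v$ is
equivalent to a power of $\ell$ times a free path, and the exponent must be its weight.

If $p$ and $q$ are both free paths from $v$ to $u$, then $p\sim qp'$ with $p'$ a free path
ending at $v$. Such a path is trivial, so $p\sim q$. The class of a path starting at $v$ is
thus determined by its head and its $\mu_v$-weight.

This shows that arrows can be cancelled on the left. The same statement for the opposite
dimer model gives cancellation on the right.
\end{proof}

\begin{remark}
The induction in Lemma \ref{factor} follows a familiar pattern from rewriting theory;
compare Eriksson's polygon property \cite{Eriksson}. It replaces the minimal area arguments
of \cite{Bocklandt,IU}.
\end{remark}

\section{Algebraic consistency}

Let $M$ be the quotient of $\Z^{Q_1}$ by all differences of two face cycles, and write
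$[p]\in M$ for the class of a path. The boundary map $a\mapsto h(a)-t(a)$ descends to $M$.
Let $M_{ij}$ be the set of classes with boundary $i-j$, and let $M_{ij}^+\subset M_{ij}$
consist of those with a representative in $\N^{Q_1}$. Broomhead's toric algebra
\cite{Broomhead} is
\[
B=\bigoplus_{i,j\in Q_0}\Span(M_{ij}^+)\subset\Mat_{|Q_0|}(\C[M]).
\]
Sending a path $p$ to the monomial $[p]$ in position $(h(p),t(p))$ defines a homomorphism
$\tau:A\to B$.

\begin{definition}
The dimer model is \emph{algebraically consistent} if $\tau$ is an isomorphism.
\end{definition}

\begin{lemma}\label{avoid}
Assume Z. For every minimal path $p$ in $\tilde Q$ there is a generic $\theta$ with
$\cP_\theta(p)=0$.
\end{lemma}
\begin{proof}
For any of the matchings $\mu_v$, each $L_u$ is empty or a segment, so some free arrow
leaves $u$. Hence every minimal path can be prolonged at its head to a longer minimal path.
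By the opposite dimer model, it can also be prolonged at its tail. Doing this repeatedly to
$p$ gives minimal paths of increasing degree, whose tails are distinct by Theorem
\ref{normal}. So the set
\[
Y=\{x\in\tilde Q_0:\mu_x(p)=0\}=\tilde Q_0\setminus\bigcup_{a\in p}W_a
\]
is infinite. By compactness of the circle there is a direction $\theta_0$ all of whose far
neighbourhoods meet $Y$. Then $\theta_0\notin I_a$ for all arrows $a$ of $p$.

Suppose that the lemma fails for the generic directions just on either side of $\theta_0$.
Then $\theta_0$ is the initial point of the arc of one arrow of $p$ and the final point of
the arc of another. The first arrow crosses a zigzag path of direction $\theta_0$ from right
to left, and the second crosses one from left to right.

By Lemma \ref{lines} the zigzag paths of direction $\theta_0$ are disjoint, so they cut the
plane into parallel strips. Among the crossings of $p$ with these lines there are two
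successive ones of opposite kinds. There $p$ enters a strip and leaves it on the same side.
So $p$ has arrows $a,b$ such that $\pZ_a^-$ and $\pZ_b^+$ lie on the same zigzag path of
direction $\theta_0$. These two rays cancel outside a bounded set in
\[
\partial(\chi_a+\chi_b)=\pZ_a^--\pZ_a^++\pZ_b^--\pZ_b^+ ,
\]
and the other two have directions different from $\theta_0$. Therefore $\chi_a+\chi_b$ is
constant on some far neighbourhood $U$ of $\theta_0$. The constant is positive because $U$
meets $W_a$. So $U$ does not meet $Y$, a contradiction.
\end{proof}

\begin{theorem}\label{algcon}
A dimer model on a torus is algebraically consistent if and only if it satisfies condition
Z. In that case
\begin{equation}\label{cone}
M_{ij}^+=\{m\in M_{ij}:\cP_\theta(m)\ge0\text{ for all generic }\theta\}.
\end{equation}
\end{theorem}
\begin{proof}
Monomials are invertible in $\C[M]$. So if $\tau$ is injective, $A$ is cancellation and
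Theorem \ref{cancZ} gives Z.

Assume Z and fix a lift $v$ of $j$. The set $M_{ij}/\Z[\ell]$ consists of the $1$-chains on
the torus with boundary $i-j$, taken modulo boundaries of faces. The first homology of the
torus is its deck group, so $u\mapsto[p_{uv}]$ is a bijection from the lifts of $i$ to this
set. Each $\cP_\theta$ defines a homomorphism $M\to\Z$ sending $[\ell]$ to $1$. Hence every
$m\in M_{ij}$ can be written uniquely as
\[
m=[p_{uv}]+k[\ell],\qquad u\text{ a lift of }i,\quad k\in\Z .
\]
If $k\ge0$, then $m\in M_{ij}^+$. If $m\in M_{ij}^+$, then all $\cP_\theta(m)\ge0$. If all
$\cP_\theta(m)\ge0$, then $k\ge0$ by Lemma \ref{avoid}. This proves \eqref{cone}. It also
shows that $\tau$ maps the basis $\{\ell^kp_{uv}:k\ge0\}$ of $e_iAe_j$ bijectively onto
$M_{ij}^+$.
\end{proof}

\begin{remark}
The reduction of algebraic consistency to a statement like Lemma \ref{avoid} is due to
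Broomhead \cite[Chapter 6]{Broomhead}, who proved that statement for geometrically
consistent models. The general case is in \cite{Bocklandt}. Both construct a path that
avoids a suitable matching, whereas we start from the path and find the matching as a limit.
\end{remark}

\section{Orders}

\begin{definition}
An \emph{order} is a prime algebra that is finitely generated as a module over its center.
\end{definition}

The sets $M_{ii}$ and $M_{ii}^+$ do not depend on $i$, and we denote them by $M_0$ and
$M_0^+$. Under condition Z, the group $M_0$ is an extension of the homology group $\Z^2$ by
$\Z[\ell]\cong\Z$, so $M_0\cong\Z^3$.

\begin{theorem}\label{order}
The Jacobi algebra of a dimer model on a torus is an order if and only if condition Z holds.
In that case its center is $R=\C[M_0^+]$.
\end{theorem}
\begin{proof}
Let $A$ be prime. If $pa\sim qa$ or $ap\sim aq$, multiplying by $r_a^+$ gives $(p-q)\ell=0$.
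Since $\ell$ is central and nonzero, $p=q$ in $A$. So Z holds by Theorem \ref{cancZ}.

Assume Z and identify $A$ with $B$. A central element commutes with the $e_i$, so it is
diagonal. It commutes with the arrows, so its diagonal entries agree. The center is
therefore $R$. By \eqref{cone},
\[
A\subset A[\ell^{-1}]=\bigoplus_{i,j}\Span(M_{ij})\cong\Mat_{|Q_0|}(\C[M_0]).
\]
This central localization is prime, so $A$ is prime.

The distinct $\cP_\theta$, say $s$ in number, map $M_{ij}^+$ to $\N^s$. By Dickson's lemma
the image has finitely many minimal elements for the componentwise order. Choose a preimage
of each. By \eqref{cone}, every element of $M_{ij}^+$ is one of these plus an element of
$M_0^+$. So $A$ is a finitely generated $R$-module.
\end{proof}

\section{Noncommutative crepant resolutions}\label{secnccr}

\begin{definition}
Let $R$ be an affine Gorenstein domain. An algebra is a \emph{noncommutative crepant
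resolution} of $R$ if it is isomorphic to $\End_R(T)$ for a finitely generated reflexive
$R$-module $T$ and all its simple modules have the same finite projective dimension.
\end{definition}

We use three facts from commutative algebra \cite[6.3.5, 2.1.27 and 3.3.10]{BH}.
\begin{itemize}
\item[C1] The monoid algebra of the lattice points in a pointed rational polyhedral cone of
full dimension is a Cohen-Macaulay affine domain. Its canonical module is spanned by the
interior lattice points.
\item[C2] A finitely generated graded module over a positively graded affine $\C$-algebra is
Cohen-Macaulay if its localization at the graded maximal ideal is.
\item[C3] A maximal Cohen-Macaulay module over a Gorenstein ring is reflexive.
\end{itemize}

Let $S_i$ be the one-dimensional right $A$-module at the vertex $i$, on which all arrows act
as zero. For arrows $b,a$ with $h(b)=t(a)=i$, let $s_{ba}$ be the sum of the terms $\pm s$
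over all factorizations $r_a^\pm=bs$. These are also the factorizations $r_b^\pm=sa$.

\begin{lemma}\label{resolution}
Under condition Z, the module $S_i$ has the projective resolution
\[
0\to e_iA\xrightarrow{\ (a)\ }\bigoplus_{t(a)=i}e_{h(a)}A
\xrightarrow{\ (s_{ba})\ }\bigoplus_{h(b)=i}e_{t(b)}A\xrightarrow{\ (b)\ }e_iA ,
\]
in which the maps are left multiplications. Moreover $\Ext^j_A(S_i,A)=0$ for $j<3$.
\end{lemma}
\begin{proof}
Fix a lift $u$ of $i$ and lift the arrows $a,b$ to arrows at $u$. From left to right, the
summands have as bases the classes of paths $y$ in $\tilde Q$ ending at $u$, $h(a)$, $t(b)$
and $u$. Label such a $y$ by the class of $\ell y$, $r_a^\pm y$, $by$ and $y$ respectively.
The maps preserve labels. By Theorem \ref{normal}, a summand contains at most one basis
element with label $\ell^kp_{uv}$, and it contains one exactly when
\[
k\ge1,\qquad k\ge1-\mu_v(a),\qquad k\ge\mu_v(b),\qquad k\ge0
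\]
respectively. For $k\ge1$, the part with this label is thus the augmented cellular chain
complex of a disc with boundary $C_u$. For $k=0$ it is that of the subcomplex $L_u$ defined
by $\mu_v$, which is a segment if $v\ne u$ and empty if $v=u$. The only homology is
therefore the one-dimensional cokernel $S_i$.

Applying $\Hom_A(-,A)$ gives, up to sign, the same complex for the opposite dimer model.
This has homology only in its last term, which proves the second claim.
\end{proof}

\begin{theorem}\label{nccr}
The Jacobi algebra of a dimer model on a torus is an NCCR of its center if and only if
condition Z holds.
\end{theorem}
\begin{proof}
The endomorphism ring of a nonzero finitely generated torsion-free module over an affine
domain is an order. So an NCCR satisfies Z by Theorem \ref{order}. Now assume Z.

{\bf The center is Gorenstein.}
By \eqref{cone}, $M_0^+$ is the set of points of $M_0\cong\Z^3$ in the cone where all
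$\cP_\theta\ge0$. This cone is pointed because $\deg$ is positive on $M_0^+\setminus\{0\}$.
Its interior lattice points are those with all $\cP_\theta\ge1$, and they form the set
$[\ell]+M_0^+$. By C1 the canonical module is $\ell R$, so $R$ is a Gorenstein domain of
dimension $3$.

{\bf All simple modules have projective dimension $3$.}
The algebra $A$ is graded with $A_0=\C^{Q_0}$. Applying $A_0\otimes_A-$ to the minimal graded
bimodule resolution of $A$ gives the minimal resolution of $\bigoplus_iS_i$. By Lemma
\ref{resolution} both have length at most $3$, so $A$ has global dimension at most $3$.

Let $\mathfrak m\subset R$ be a maximal ideal, $x_1,\dots,x_k\in\mathfrak m$ an $A$-regular
sequence, and $\bar A=A/(x_1,\dots,x_k)A$. If $S$ is a simple module killed by $\mathfrak m$,
the long exact sequences for multiplication by the $x_j$ give
\begin{equation}\label{rees}
\Ext_A^j(S,A)=0\ \text{ for }j<k,\qquad \Ext_A^k(S,A)\cong\Hom_A(S,\bar A).
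\end{equation}
Take first the graded maximal ideal and a maximal sequence. The elements of $\bar A$ killed
by $\mathfrak m$ then form a nonzero module over the finite-dimensional graded algebra
$A/\mathfrak mA$, so $\bar A$ contains some $S_i$. Lemma \ref{resolution} and \eqref{rees}
force $k\ge3$. By C2, the faithful $R$-module $A$ is maximal Cohen-Macaulay.

An arbitrary simple module $S$ is killed by some maximal ideal, because $A$ is finite over
$R$, and we can now take $k=3$ in \eqref{rees}. Its projective dimension $d$ is at most $3$
and satisfies $\Ext^d_A(S,A)\ne0$, so $d=3$. The opposite dimer model gives the same for left
modules.

{\bf The algebra is an endomorphism ring.}
Fix a vertex $o\in Q_0$ and put $T=Ae_o=\bigoplus_i\Span(M_{io}^+)$. This is an $R$-module
summand of $A$, so it is reflexive by C3. After inverting $\ell$, each summand of $T$ becomes
free of rank one over $\C[M_0]$. Hence every $R$-linear map $e_jT\to e_iT$ is multiplication
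by a unique element of $\Span(M_{ij})$, and each monomial $m$ of that element satisfies
$m+M_{jo}^+\subset M_{io}^+$. We must show that this forces $m\in M_{ij}^+$.

Write $m=[p_{uv}]+k[\ell]$ as in Theorem \ref{algcon}. By Lemma \ref{avoid} and $(*)$ there
is a lift $x$ of $o$ with $\mu_x(p_{uv})=0$. Then $p_{uv}p_{vx}\sim p_{ux}$ by Theorem
\ref{normal}, so
\[
[p_{ux}]+k[\ell]=m+[p_{vx}]\in M_{io}^+ .
\]
This gives $k\ge0$, so $m\in M_{ij}^+$ and $\End_R(T)=B\cong A$.
\end{proof}

\begin{remark}
The complex in Lemma \ref{resolution} and its splitting by labels are those of \cite{MR} and
\cite[Theorem 4.1]{Davison}. Its exactness is immediate here because Lemma \ref{wedge} has
already shown that $L_u$ is a segment. Broomhead \cite{Broomhead} also obtains the NCCR from
the toric description of $A$. The link between depth and homological homogeneity is standard;
see \cite{VdB}.
\end{remark}

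\section{Summary}

Together, the previous sections prove Bocklandt's theorem.

\begin{theorem}
Let $Q$ be a dimer model on a torus with Jacobi algebra $A$. The following statements are
equivalent.
\begin{enumerate}
\item $A$ is cancellation.
\item $Q$ is algebraically consistent.
\item $A$ is an order.
\item $A$ is a noncommutative crepant resolution of its center.
\item In the universal cover, the zig ray and the zag ray of an arrow never meet again
(condition Z).
\item $Q$ has a consistent R-charge.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (5) is equivalent to (1) by Theorems \ref{cancZ} and \ref{normal}, to (2) by
Theorem \ref{algcon}, to (3) by Theorem \ref{order}, to (4) by Theorem \ref{nccr}, and to (6)
by Theorem \ref{rcharge}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J.~Berggren and K.~Serhiyenko, \emph{Consistent dimer models on surfaces with
boundary}, arXiv:2310.02454.

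\bibitem{Bocklandt} R.~Bocklandt, \emph{Consistency conditions for dimer models}, Glasg.
Math. J. \textbf{54} (2012), 429--447, arXiv:1104.1592.

\bibitem{BCT} C.~Boutillier, D.~Cimasoni and B.~de~Tili\`ere, \emph{Isoradial immersions},
J. Graph Theory \textbf{99} (2022), 715--757, arXiv:1912.10297.

\bibitem{Broomhead} N.~Broomhead, \emph{Dimer models and Calabi-Yau algebras}, Mem. Amer.
Math. Soc. \textbf{215} (2012), no.~1011, arXiv:0901.4662.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge
University Press, 1998.

\bibitem{CKP} \.{I}.~\c{C}anak\c{c}\i, A.~King and M.~Pressland, \emph{Perfect matching
modules, dimer partition functions and cluster characters}, Adv. Math. \textbf{443} (2024),
109570, arXiv:2106.15924.

\bibitem{Davison} B.~Davison, \emph{Consistency conditions for brane tilings}, J. Algebra
\textbf{338} (2011), 1--23, arXiv:0812.4185.

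\bibitem{Eriksson} K.~Eriksson, \emph{Strong convergence and the polygon property of 1-player
games}, Discrete Math. \textbf{153} (1996), 105--122.

\bibitem{Gulotta} D.~R. Gulotta, \emph{Properly ordered dimers, R-charges, and an efficient
inverse algorithm}, J. High Energy Phys. (2008), no.~10, 014.

\bibitem{IU} A.~Ishii and K.~Ueda, \emph{A note on consistency conditions on dimer models},
RIMS K\^oky\^uroku Bessatsu \textbf{B24} (2011), 143--164, arXiv:1012.5449.

\bibitem{Kennaway} K.~D. Kennaway, \emph{Brane tilings}, Internat. J. Modern Phys. A
\textbf{22} (2007), 2977--3038.

\bibitem{KS} R.~Kenyon and J.-M. Schlenker, \emph{Rhombic embeddings of planar quad-graphs},
Trans. Amer. Math. Soc. \textbf{357} (2005), 3443--3458.

\bibitem{MR} S.~Mozgovoy and M.~Reineke, \emph{On the noncommutative Donaldson-Thomas
invariants arising from brane tilings}, Adv. Math. \textbf{223} (2010), 1521--1544.

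\bibitem{MS} G.~Muller and D.~E. Speyer, \emph{The twist for positroid varieties}, Proc.
Lond. Math. Soc. \textbf{115} (2017), 1014--1071, arXiv:1606.08383.

\bibitem{SVdB} J.~T. Stafford and M.~Van~den Bergh, \emph{Noncommutative resolutions and
rational singularities}, Michigan Math. J. \textbf{57} (2008), 659--674.

\bibitem{VdB} M.~Van~den Bergh, \emph{Non-commutative crepant resolutions}, The legacy of
Niels Henrik Abel, Springer, 2004, 749--770.

\end{thebibliography}

\end{document}
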